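\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}^N}
\newcommand{\capp}{\operatorname{cap}_p}
\newcommand{\Mp}{\mathbf{M}_p}

\begin{document}
\title{A short proof of the Wiener criteria for large solutions\\ of quasilinear elliptic equations with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen and V\'eron showed that $-\Delta_pu+e^u-1=0$ and $-\Delta_pu+u^q=0$ have large solutions in a bounded domain whose complement passes a Wiener test for a Hausdorff or a Bessel capacity. We give one short proof for both equations. It uses neither Wolff potentials nor equations with measure data. An energy argument shows that the superlevel sets of the maximal solution pass the classical Wiener test, and this forces blow-up. In the power case the proof also reaches the limiting exponent.
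\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R$ is a bounded domain, $N\ge2$, $1<p\le N$, $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ and $\rho(x)=\operatorname{dist}(x,\partial\Omega)$. A \emph{large solution} is a function $u$ such that
\begin{equation}\label{large}
-\Delta_pu+g(u)=0\quad\text{in }\Omega,\qquad \lim_{\rho(x)\to0}u(x)=\infty .
\end{equation}
We consider $g(t)=e^t-1$ and $g(t)=t^q$ with $q>p-1$, for $t\ge0$. Both satisfy the growth condition of Keller \cite{Ke}, Osserman \cite{Os} and V\'azquez \cite{Va}. The equation therefore has a maximal solution $U$, and the question is whether $U$ blows up on $\partial\Omega$.

It does when $\Omega$ satisfies the classical Wiener condition for the $p$-capacity \cite{Maz,GZ}, but much thinner complements can also produce blow-up. For $p=2$, $N\ge3$ and $g(t)=t^q$, Labutin \cite{La} characterized solvability by a Wiener test for the Bessel capacity $C_{2,q/(q-1)}$; see Marcus and V\'eron \cite{MV} for the pointwise version. For general $p$, sufficient conditions were found by Nguyen and V\'eron \cite{NV}. The purpose of this note is a simpler proof of their two theorems. The capacities in the statements are defined in Section 2.

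\medskip
\noindent\textbf{Theorem 1.} \emph{Let $1<p\le N$ and suppose that}
\begin{equation}\label{W1}
\int_0^1\left(\frac{\mathcal H_1^{N-p}(\Omega^c\cap B_r(x))}{r^{N-p}}\right)^{\frac1{p-1}}\frac{dr}r=\infty\qquad\forall x\in\partial\Omega .
\end{equation}
\emph{Then \eqref{large} with $g(u)=e^u-1$ has a solution in $C^1(\Omega)$.}

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $1<p<N$ and $q_1>p-1$, and suppose that}
\begin{equation}\label{W2}
\int_0^1\left(\frac{C_{p,\frac{q_1}{q_1-p+1}}(\Omega^c\cap B_r(x))}{r^{N-p}}\right)^{\frac1{p-1}}\frac{dr}r=\infty\qquad\forall x\in\partial\Omega .
\end{equation}
\emph{Then \eqref{large} with $g(u)=u^q$ has a solution in $C^1(\Omega)$ whenever $p-1<q\le q_1$.}

\medskip
In \cite{NV}, Theorem 2 is proved for $q_1>\frac{N(p-1)}{N-p}$ and $p-1<q<\frac{pq_1}N$. The statement above contains that one, since $p<N$. For $p=2$ and $q=q_1$ it is the sufficiency part of Labutin's theorem. We have not found the range $\frac{pq_1}N\le q\le q_1$ in the literature for $p\ne2$.

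The proof in \cite{NV} places a measure on each dyadic annulus and solves the equation with their sum as datum, in the renormalized sense \cite{BHV}. The solution is bounded from above and from below by Wolff potentials \cite{KM,MZ,PV}. The lower bound requires the absorption term to lie in a Morrey space. This is checked by estimating the interaction of the annuli, with the help of \cite{HJ,BHV}, and it is the origin of the restriction $q<pq_1/N$.

From \cite{La,NV} we keep the idea of comparing $U$ with a solution generated by a Frostman or capacitary measure. We do not, however, estimate that solution from below at any point. We work in one ball at a time, with a smooth datum, and show only that the absorption removes at most half of the mass, up to a harmless error. The remaining mass must flow across the level $k$, so the set $\{U\ge k\}$ has large $p$-capacity, even if $\Omega^c$ has locally none. The classical Wiener theorem, applied to the open set $\{U<k\}$, then gives $\liminf U\ge k$ at the boundary. Thus only an $L^1$ bound on the absorption is needed, and we prove it from the Poincar\'e inequality and one test function.

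\section{Capacities and maximal function estimates}

We write $B_r(x)$ for open balls, $|E|$ for Lebesgue measure, and $T_k(t)=\min\{t,k\}$. The letters $c,C$ denote positive constants that depend only on $N$, $p$ and the exponents in the statement at hand.

\begin{definition}
For $E\subset\R$, $s>1$, and $G_p$ the Bessel kernel of order $p$, set
\begin{align*}
\mathcal H_1^{N-p}(E)&=\inf\Big\{\sum_jr_j^{N-p}:\ E\subset\bigcup_jB_{r_j}(x_j),\ 2r_j\le1\Big\},\\
C_{p,s}(E)&=\inf\big\{\|h\|_{L^s(\R)}^s:\ h\ge0,\ G_p*h\ge1\text{ on }E\big\}.
\end{align*}
For a compact subset $K$ of a ball $B$, $\capp(K,B)$ is the infimum of $\int|\nabla\phi|^pdx$ over all $\phi\in C_c^\infty(B)$ with $0\le\phi\le1$ and $\phi=1$ near $K$. The fractional maximal function of $f\ge0$ is
\[
\Mp[f](x)=\sup_{t>0}\,t^{p-N}\int_{B_t(x)}f\,dy .
\]
\end{definition}

We quote two classical theorems. In the first, part (a) is Frostman's lemma \cite[Theorem 8.8]{Mat} (for $p=N$ take a Dirac mass), and part (b) is \cite[Theorem 2.5.3]{AH}.

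\begin{theorem}\label{measures}
Let $K\subset\R$ be compact, of diameter at most $1/4$.
\begin{itemize}
\item[(a)] There is a measure $\nu\ge0$ on $K$ with $\nu(K)\ge c\,\mathcal H_1^{N-p}(K)$ and $\nu(B_t(x))\le t^{N-p}$ for all $x\in\R$, $t>0$.
\item[(b)] For $s>1$ there is a measure $\nu\ge0$ on $K$ with $\nu(K)=\int_{\R}(G_p*\nu)^{\frac s{s-1}}dx=C_{p,s}(K)$.
\end{itemize}
\end{theorem}

The second is the sufficiency of the Wiener condition, due to Maz'ya \cite{Maz} and, with a right-hand side, to Gariepy and Ziemer \cite{GZ}; see also \cite[Chapter 4]{MZ}.

\begin{theorem}\label{wiener}
Let $D$ be a bounded open set, $b>0$ a constant, and $\tau\in W_0^{1,p}(D)$ the solution of $-\Delta_p\tau=b$, which is nonnegative, bounded and continuous in $D$. If $x_0\in\partial D$ and
\[
\int_0^1\left(\frac{\capp\big(\overline{B_r(x_0)}\setminus D,\,B_{2r}(x_0)\big)}{r^{N-p}}\right)^{\frac1{p-1}}\frac{dr}r=\infty,
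\]
then $\tau(x)\to0$ as $x\to x_0$.
\end{theorem}

We also use the comparison principle, and the local bound for continuous functions $w\ge0$ with $-\Delta_pw\le0$ in $B_t(x)$ \cite[Chapter 3]{HKM}:
\begin{equation}\label{local}
w(x)^\beta\le C(N,p,\beta)\,t^{-N}\int_{B_t(x)}w^\beta dy\qquad\forall\beta>0 .
\end{equation}

In the rest of this section, $B$ is a ball, $0\le f\in C_c^\infty(B)$, and $w\in W_0^{1,p}(B)$ is a bounded nonnegative function with $-\Delta_pw\le f$ in $B$. Both functions are extended by $0$.

\begin{lemma}\label{goodlambda}
Given $\gamma>p-1$ and $\varepsilon>0$, there is $C_\varepsilon=C(N,p,\gamma,\varepsilon)$ such that, for all $t\ge0$ and $a>0$,
\begin{equation}\label{gl}
|\{w>t+a\}|\le\int_{\{w>t\}}\left(\varepsilon\Big(1+\frac{w-t}a\Big)^\gamma+C_\varepsilon\frac{\Mp[f]}{a^{p-1}}\right)dx .
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may take $a=1$. Put $E=\{w>t\}$ and $z=(w-t)_+$, and assume $|E|>0$. The Calder\'on--Zygmund decomposition of $\chi_E$ gives disjoint cubes $Q_i$, of side $\ell_i$, which cover $E$ up to a null set and satisfy
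\[
2^{-N-1}|Q_i|<|E\cap Q_i|\le\tfrac12|Q_i| .
\]
For $\delta>0$ let
\[
\omega_i(x)=\big(\ell_i-\delta\operatorname{dist}(x,Q_i)\big)_+,\qquad \omega=\sup_i\omega_i .
\]
Then $\omega$ is bounded, $|\nabla\omega|\le\delta$, and $\omega\ge\ell_i$ on $Q_i$. Write $\gamma=(1+\theta)(p-1)$ with $\theta>0$. Since $T_1(z)$ vanishes on at least half of each $Q_i$, the Poincar\'e inequality gives
\[
|\{z>1\}|\le C\sum_i\ell_i^p\int_{Q_i}|\nabla T_1(z)|^pdx\le CI,\qquad\text{where } I=\int\frac{\omega^p|\nabla z|^p}{(1+z)^{1+\theta}}\,dx<\infty .
\]
Testing $-\Delta_pw\le f$ with $\omega^p\big(1-(1+z)^{-\theta}\big)$ and using H\"older's inequality, we get
\[
\theta I\le\int\omega^pf\,dx+p\delta\int_E\omega^{p-1}|\nabla z|^{p-1}dx
\le\int\omega^pf\,dx+p\delta\,I^{\frac{p-1}p}\Big(\int_E(1+z)^\gamma dx\Big)^{\frac1p}.
\]
Hence, by Young's inequality,
\[
|\{z>1\}|\le C\delta^p\int_E(1+z)^\gamma dx+C\int\omega^pf\,dx .
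\]
Fix $\delta$ so that $C\delta^p\le\varepsilon$. For every $x\in Q_i$, the function $\omega_i\le\ell_i$ vanishes outside the ball of center $x$ and radius $(\sqrt N+\delta^{-1})\ell_i$. Thus $\int\omega_i^pf\le C_\delta|Q_i|\,\Mp[f](x)$. Averaging over $x\in E\cap Q_i$ and summing over $i$, we obtain $\int\omega^pf\le 2^{N+1}C_\delta\int_E\Mp[f]$, which proves \eqref{gl}.
\end{proof}

\begin{corollary}\label{integrability}
\textup{(a)} There is $\kappa_0=\kappa_0(N,p)>0$ such that $\int_Be^wdx\le2e|B|$ if $\Mp[f]\le\kappa_0$.

\textup{(b)} If $q>p-1$, then $\int_Bw^qdx\le C\int_B\Mp[f]^{\frac q{p-1}}dx$.
\end{corollary}

\begin{proof}
(a) Take $a=1$, $\gamma=p$ and $\kappa_0=\varepsilon/C_\varepsilon$. Multiplying \eqref{gl} by $e^t$ and integrating over $t>0$ yields
\[
e^{-1}\int_Be^wdx-|B|\le2\varepsilon\int_0^\infty(1+s)^pe^{-s}ds\int_Be^wdx ,
\]
and it suffices to choose $\varepsilon$ small.

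(b) Take $a=t$ and $p-1<\gamma<q$. Multiplying \eqref{gl} by $t^{q-1}$ and integrating over $t>0$ yields
\[
\frac1{q2^q}\int_Bw^qdx\le\frac\varepsilon{q-\gamma}\int_Bw^qdx+\frac{C_\varepsilon}{q-p+1}\int_Bw^{q-p+1}\Mp[f]\,dx .
\]
Choose $\varepsilon$ small and apply H\"older's inequality to the last integral.
\end{proof}

The bounds in Corollary \ref{integrability} are not new: they follow from the Wolff potential estimates of \cite{KM,PV} together with \cite{HJ,BHV}. The point here is the direct proof. Good-$\lambda$ inequalities for the fractional maximal function go back to Muckenhoupt and Wheeden \cite{MW} (see \cite{NP} for quasilinear equations), and the factor $1-(1+z)^{-\theta}$ is a familiar test function from the theory of $L^1$ data \cite{BG,KM}.

\section{Capacity estimates from below}

We treat the two equations together, with the notation
\begin{itemize}
\item[(E)] $g(t)=e^t-1$ and $\mathcal C=\mathcal H_1^{N-p}$, where $1<p\le N$;
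\item[(P)] $g(t)=t^q$ and $\mathcal C=C_{p,\frac{q_1}{q_1-p+1}}$, where $1<p<N$ and $p-1<q\le q_1$.
\end{itemize}

Recall the usual construction of the maximal solution. Exhaust $\Omega$ by smooth domains with $\overline{\Omega}_n\subset\Omega_{n+1}$. As $j\to\infty$, the solutions in $\Omega_n$ with boundary value $j$ increase, and they stay locally bounded by \cite{Va}. Their limit is a large solution $u_n\ge0$ in $\Omega_n$. By comparison and interior $C^{1,\alpha}$ estimates \cite{Di}, the $u_n$ decrease to a solution $U\in C^1(\Omega)$.

Set $u_n=\infty$ outside $\Omega_n$ and $U=\infty$ outside $\Omega$. Each $u_n:\R\to[0,\infty]$ is then continuous, so the sets
\[
F_k=\{U\ge k\}=\bigcap_n\{u_n\ge k\}
\]
are closed. Fix $x_0\in\partial\Omega$, and write $B_r=B_r(x_0)$ and $K_r=\Omega^c\cap\overline{B}_r$.

\begin{theorem}\label{level}
There is $k_0=k_0(N,p)>0$ such that, for $k>k_0$ and $0<r\le1/8$,
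\begin{equation}\label{key}
\min\{\mathcal C(K_r),r^{N-p}\}\le C\Big(k^{p-1}\capp\big(F_k\cap\overline{B}_{2r},B_{4r}\big)+r^N\Big).
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\mathcal C(K_r)>0$. Put $B=B_{4r}$. Let $\phi\in C_c^\infty(B)$ satisfy $0\le\phi\le1$ and $\phi=1$ on an open set $O\supset F_k\cap\overline{B}_{2r}$. By compactness we can fix $n$ such that
\begin{equation}\label{O}
\{u_n\ge k\}\cap\overline{B}_{2r}\subset O .
\end{equation}
Let $\nu$ be the measure on $K_r$ given by Theorem \ref{measures}, part (a) in case (E) and part (b) in case (P). With a constant $\kappa\in(0,1]$ to be chosen, set
\[
m=\kappa\min\{\nu(K_r),r^{N-p}\},\qquad\sigma=\frac m{\nu(K_r)}\le\kappa,\qquad f=\sigma\,\nu*\eta .
\]
Here $\eta$ is a standard mollifier, so concentrated that $\operatorname{supp}f\subset B_{3r/2}\setminus\Omega_n$. Note that $\int f\,dx=m$. Let $w\in W_0^{1,p}(B)\cap C(\overline B)$ be the nonnegative solution of
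\begin{equation}\label{w}
-\Delta_pw+g(w)=f\quad\text{in }B .
\end{equation}
It is obtained by minimizing the energy, and lies between $0$ and the solution for $g=0$. Testing \eqref{w} with $T_t(w)$ gives
\begin{equation}\label{energy}
\int_{\{w<t\}}|\nabla w|^pdx\le tm\qquad\forall t>0 .
\end{equation}

\emph{1. The absorption is small.} We claim that, for a suitable constant $\kappa$,
\begin{equation}\label{absorb}
\int_Bg(w)\,dx\le\frac m2+Cr^N .
\end{equation}
In case (E) we have $\Mp[f]\le\kappa$, and Corollary \ref{integrability}(a) applies if $\kappa\le\kappa_0$. In case (P) we have, for $x\in B$,
\[
\Mp[f](x)\le\int_B|x-y|^{p-N}f(y)\,dy\le C\,G_p*f(x),
\]
because $G_p(y)\ge c|y|^{p-N}$ for $|y|\le1$. Mollification does not increase Lebesgue norms, so Corollary \ref{integrability}(b) and Theorem \ref{measures}(b) give
\[
\int_Bw^{q_1}dx\le C\sigma^{\frac{q_1}{p-1}}\int_{\R}(G_p*\nu)^{\frac{q_1}{p-1}}dx=C\sigma^{\frac{q_1}{p-1}-1}m\le\frac m2
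\]
for $\kappa$ small. Since $w^q\le1+w^{q_1}$, the claim follows.

\emph{2. The set $\{w\ge k\}$ is contained in $O$.} By \eqref{energy}, the Poincar\'e inequality and $m\le r^{N-p}$, we have $|\{w>t\}|\le Cr^Nt^{1-p}$. Hence $\int_Bw^{(p-1)/2}dx\le Cr^N$. As $-\Delta_pw\le0$ in $B\setminus\overline{B}_{3r/2}$, inequality \eqref{local} gives $w\le k_0(N,p)$ on $\partial B_{2r}$. By the maximum principle the same bound holds in $B\setminus B_{2r}$. Moreover $w\le u_n$, by comparison in $B\cap\Omega_n$, where $f=0$. So for $k>k_0$ the set $\{w\ge k\}$ lies in the left-hand side of \eqref{O}. The same is true of $\operatorname{supp}f$, on which $u_n=\infty$.

\emph{3. Conclusion.} By Step 2, $\phi=1$ on $\operatorname{supp}f$ and $\nabla\phi=0$ on $\{w\ge k\}$. Testing \eqref{w} with $\phi$, and using \eqref{energy} and \eqref{absorb}, we find
\[
m=\int_{\{w<k\}}|\nabla w|^{p-2}\nabla w\cdot\nabla\phi\,dx+\int_Bg(w)\phi\,dx
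\le(km)^{\frac{p-1}p}\|\nabla\phi\|_{L^p}+\frac m2+Cr^N .
\]
By Young's inequality, $m\le C\big(k^{p-1}\|\nabla\phi\|_{L^p}^p+r^N\big)$. Since $m\ge c\min\{\mathcal C(K_r),r^{N-p}\}$, taking the infimum over $\phi$ gives \eqref{key}.
\end{proof}

\section{Proof of the main results}

Fix $x_0\in\partial\Omega$ and $k>k_0$, and put $A(r)=r^{p-N}\mathcal C(K_r)$. By \eqref{W1} or \eqref{W2}, the integral $\int_0A(r)^{\frac1{p-1}}\frac{dr}r$ diverges at $0$. It still diverges when $A$ is replaced by $\min\{A,1\}$. This is clear if $A\le1$ near $0$. Otherwise $A(r_j)>1$ for some sequence $r_j\to0$, and then $A\ge2^{p-N}$ on each interval $[r_j,2r_j]$.

Divide \eqref{key} by $r^{N-p}$. Since $\int_0^1r^{\frac p{p-1}}\frac{dr}r<\infty$, we obtain
\begin{equation}\label{thick}
\int_0^1\left(\frac{\capp(F_k\cap\overline{B}_r,B_{2r})}{r^{N-p}}\right)^{\frac1{p-1}}\frac{dr}r=\infty .
\end{equation}

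Consider the open set $D=\{U<k\}=\R\setminus F_k\subset\Omega$. If $x_0\notin\partial D$, then $U\ge k$ near $x_0$. If $x_0\in\partial D$, let $\tau\in W_0^{1,p}(D)$ solve $-\Delta_p\tau=g(k)$. In the open set $D_n=\{u_n<k\}\subset D$ we have
\[
-\Delta_p(k-\tau)=-g(k)\le-g(u_n)=-\Delta_pu_n .
\]
Since $u_n=k$ on $\partial D_n$ and $\tau\ge0$, comparison gives $k-\tau\le u_n$ in $D_n$. The sets $D_n$ increase to $D$, so $U\ge k-\tau$ in $D$. By \eqref{thick} and Theorem \ref{wiener}, $\tau(x)\to0$ as $x\to x_0$. As $U\ge k$ outside $D$, in both cases
\[
\liminf_{\Omega\ni x\to x_0}U(x)\ge k .
\]
Now $k>k_0$ and $x_0\in\partial\Omega$ are arbitrary, and $\partial\Omega$ is compact. Therefore $U(x)\to\infty$ as $\rho(x)\to0$, and Theorems 1 and 2 are proved. \qed

\end{document}
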